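\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsfonts, amsmath, mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Plurigenera jump to leading order]{Plurigenera of smooth families jump to leading order in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q>1$ be a power of a prime $p$. We construct smooth families of good minimal models $X\to\Spec R$, with no boundary, over a DVR of residue characteristic $p$, such that $P_m(X_k)/P_m(X_K)$ tends to $q$ for sufficiently divisible $m$. They exist in every dimension $n\geq 3$, with any Kodaira dimension $1\leq\kappa\leq n-2$ in mixed characteristic and any $1\leq \kappa\leq n-1$ in positive characteristic. The limit is always a power of $p$, so these are all the possible jumps. For $\kappa=n-1$ in mixed characteristic we show that $P_m(X_k)-P_m(X_K)$ can be arbitrarily large.
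\end{abstract}

\maketitle

\section{Introduction}

By Siu's theorem (\cite{Siu,Siu2}), the plurigenera $P_m$ are constant in a smooth family of complex projective varieties. Over a DVR $R$ with fraction field $K$ and residue field $k$ of characteristic $p>0$, individual plurigenera can jump, already for surfaces (\cite{KU,Suh}). One then asks for \textit{asymptotic invariance}, that is, for the equality $P_m(X_k)=P_m(X_K)$ when $m$ is sufficiently divisible. This holds for many families of surface pairs (\cite{EH,BBS}).

The first counterexamples are due to Brivio (\cite[Theorem 1]{Bri1}). They are families of terminal elliptic surface pairs $(X,B)$ of Kodaira dimension one, in positive and mixed characteristic. The underlying surfaces are ruled, so the boundary is essential. Koll\'ar (\cite{Kol}) gave examples of threefold pairs of general type in positive characteristic. Brivio later obtained smooth families without boundary, with semiample canonical divisor of Kodaira dimension one (\cite[Theorem 7.1]{Bri2}, as reported in the introduction of \cite{Bri3}). He also found smooth families of $7$-folds over $\mathbb{F}_2[[s]]$ with a crepant birational contraction, on which pluricanonical forms fail to extend (\cite{Bri3}).

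Thus boundary-free counterexamples are known to exist. Here we ask where they occur and how large the jump can be. If $X\to\Spec R$ is a smooth projective family of $n$-folds with $K_X$ semiample, of Kodaira dimension $\kappa$, set
\[
\delta(X):=\lim_{m}\frac{P_m(X_k)}{P_m(X_K)},
\]
where $m$ tends to infinity through sufficiently divisible integers. It is easy to see that $\delta(X)$ is a power of $p$, and that $\delta(X)=1$ if $\kappa=0$ or $\kappa=n$ (Lemma \ref{l-growth}). We show that for $n\geq 3$ there is no other restriction, except possibly when $\kappa=n-1$ in mixed characteristic. Asymptotic invariance fails in that case too.

\begin{theorem}\label{t-main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $R_0$ be either $W(k)$ or $k[[t]]$. Let $q>1$ be a power of $p$, let $n\geq 3$, and let $1\leq\kappa\leq n-1$. Then there exist a finite extension $R$ of $R_0$ and a smooth projective family of $n$-folds $X\to\Spec R$, with $K_X$ semiample and of Kodaira dimension $\kappa$, such that the following holds.
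\begin{enumerate}
\item[(a)] If $\kappa\leq n-2$, or if $R_0=k[[t]]$, then $\delta(X)=q$.
\item[(b)] If $\kappa=n-1$ and $R_0=W(k)$, then $P_m(X_k)-P_m(X_K)\geq q\,m^{\kappa-2}$ for all sufficiently divisible $m>0$.
\end{enumerate}
\end{theorem}

The basic examples are threefolds of Kodaira dimension one, for which we compute every plurigenus.

\begin{theorem}\label{t-threefolds}
Let $k$, $R_0$ and $q$ be as above. Let $r\geq 3$ be prime to $p$, and set $d:=(p-1)rq/p-2>0$. Over a finite extension $R$ of $R_0$ there is a smooth projective family of threefolds $X\to\Spec R$ with $K_X$ semiample such that, for all $m\geq 1$,
\begin{align*}
P_m(X_k)&=md+1,\\
P_m(X_K)&=\max\left\{0,\ r\left\lfloor\frac{m(p-1)}{p}\right\rfloor-2\left\lceil\frac{m}{q}\right\rceil+1\right\}.
\end{align*}
In particular $P_m(X_K)\leq md/q+1$, with equality if $q\mid m$, and $P_m(X_k)>P_m(X_K)$ for every $m\geq 1$.
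\end{theorem}

Our starting point is the ruled surface of \cite{Bri1}. One would like to absorb the boundary into a cyclic cover, but the branch divisor has multiplicity $q$ on the special fiber, so a tame cover has singular reduction. We multiply by a second elliptic curve, take a cover of degree $p$, and twist it by a $p$-torsion line bundle from the new factor. When both elliptic curves have supersingular reduction, the cover has a model whose reduction is a smooth inseparable cover.

This degeneration of Kummer covers is classical (see for instance \cite{SOS}), and the special fibers are modelled on Moret-Bailly's pencils of abelian surfaces (\cite{MB}). For $\kappa=n-1$ we use the curves of Tango and Raynaud (\cite{Tan,Ray}) in positive characteristic. In mixed characteristic we use wild diagonal quotients like those in \cite{KU}.

We do not know whether $\delta(X)>1$ is possible in case (b), and we do not treat families of surfaces.

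\section{Preliminaries}

\subsection{Notation and conventions}

\begin{itemize}
\item $R$ is the integral closure of $R_0$ in a finite extension $K$ of its fraction field. It is a complete DVR with residue field $k$, and $\varpi$ denotes a uniformizer.
\item A \textit{smooth family} is a smooth projective $R$-scheme $X$ with geometrically connected fibers $X_k$ and $X_K$. We write $\omega_X=\cO_X(K_X)$ for $\omega_{X/R}$. For a smooth projective variety $V$ we set $P_m(V):=h^0(V,\omega_V^m)$.
\item $\bP(\mathcal{E}):=\Proj\Sym\mathcal{E}$. We often omit pullbacks along projections from the notation.
\item Let $L$ be a line bundle on a smooth $k$-variety and let $g$ be a local section of $L^p$. Writing $g=g_0e^p$ for a local generator $e$ of $L$, we set $dg:=dg_0\otimes e^p$. This section of $\Omega^1\otimes L^p$ does not depend on $e$.
\end{itemize}

\subsection{Iitaka fibration and growth of plurigenera}

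\begin{lemma}\label{l-growth}
Let $X\to\Spec R$ be a smooth family of $n$-folds.
\begin{enumerate}
\item Let $f\colon X\to Z$ be a surjection onto a flat projective $R$-scheme whose fibers are irreducible and generically reduced of dimension $\kappa$. Suppose $\omega_X^{m_0}\cong f^*\cA$, with $m_0>0$ and $\cA$ ample. Let $\delta_k$ and $\delta_K$ be the generic ranks of $f_{k,*}\cO_{X_k}$ and $f_{K,*}\cO_{X_K}$. Then both fibers have Kodaira dimension $\kappa$, and $\delta(X)=\delta_k/\delta_K$.
\item If $K_X$ is semiample, of Kodaira dimension $\kappa$, then $\delta(X)$ exists and is a power of $p$. It equals $1$ if $\kappa\in\{0,n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection formula and asymptotic Riemann--Roch give
\[
P_{mm_0}(X_k)=h^0(Z_k,\cA_k^m\otimes f_{k,*}\cO_{X_k})\sim\delta_k\,(\cA_k^\kappa)\,m^\kappa/\kappa!,
\]
and similarly over $K$. By flatness $(\cA_k^\kappa)=(\cA_K^\kappa)$, which proves (1).

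For (2), let $f$ be the Iitaka fibration of $K_X$ over $R$. Then $Z$ is normal, $f_*\cO_X=\cO_Z$ and $\delta_K=1$. The fiber $Z_k$ is irreducible, being the image of $X_k$. The local ring of $Z$ at the generic point of $Z_k$ is a DVR dominated by $\cO_{X,X_k}$, so it has $\varpi$ as a uniformizer. Hence $Z_k$ is generically reduced and (1) applies. As $f$ has geometrically connected fibers, the finite part of the Stein factorization of $f_k$ is purely inseparable, so $\delta_k$ is a power of $p$. If $\kappa=0$ then $\delta_k=h^0(X_k,\cO_{X_k})=1$. If $\kappa=n$ then $f$ is birational, hence an isomorphism over the generic point of $Z_k$.
\end{proof}

\subsection{Covers of degree $p$}

\begin{lemma}\label{l-cover}
Let $Y\to\Spec R$ be a smooth family, $L$ a line bundle on $Y$, and $\{U_i\}$ an open cover of $Y$. Let $g_i\in H^0(U_i,L^p)$ be such that $dg_i$ vanishes nowhere on $U_{i,k}$. Assume one of the following.
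\begin{enumerate}
\item[(i)] There are $0\neq\pi\in\varpi R$ with $p\in\varpi\pi^pR$, a section $s\in H^0(Y,L^p)$, and sections $h_i\in H^0(U_i,L)$, such that $s=h_i^p+\pi^pg_i$ on $U_i$.
\item[(ii)] $R$ has characteristic $p$, and $g_i-g_j=b_{ij}^p$ with $b_{ij}\in H^0(U_i\cap U_j,L)$.
\end{enumerate}
Then there exist a smooth family $X\to\Spec R$ and a finite flat morphism $\rho\colon X\to Y$ of degree $p$ such that
\[
\omega_X\cong\rho^*(\omega_Y\otimes L^{p-1}),
\]
and $X_k$ is given over $U_{i,k}$ by $w_i^p=g_i$. In case (i), $X_K$ is the cyclic cover $z^p=s$, so $\rho_{K,*}\cO_{X_K}=\bigoplus_{j=0}^{p-1}L_K^{-j}$. In case (ii), $X$ itself is given by $w_i^p=g_i$, with $w_i-w_j=b_{ij}$.
\end{lemma}

\begin{proof}
In case (i) we have $(h_i-h_j)^p\equiv h_i^p-h_j^p\equiv 0 \pmod{\pi^p}$, because $p\in\pi^pR$. Comparing orders of vanishing along $Y_k$, we see that $b_{ij}:=(h_j-h_i)/\pi$ is a regular section of $L$. In both cases the $b_{ij}$ form a cocycle; in case (ii) this holds because $Y$ is reduced. Let $\mathbf{A}\to Y$ be the corresponding $L$-torsor. Over $U_i$ it has a tautological coordinate $w_i$, which is a section of the pullback of $L$, and $w_i-w_j=b_{ij}$.

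In case (i) set
\[
\Phi_i:=\frac{(h_i+\pi w_i)^p-s}{\pi^p}=w_i^p+\sum_{j=1}^{p-1}\binom{p}{j}\pi^{j-p}h_i^{p-j}w_i^j-g_i,
\]
and in case (ii) set $\Phi_i:=w_i^p-g_i$. In both cases $\Phi_i$ is monic in $w_i$ with regular coefficients, and $\Phi_i\equiv w_i^p-g_i\pmod\varpi$. The $\Phi_i$ glue to a section of $L^p$ on $\mathbf{A}$. Its zero scheme $X$ is finite and flat of degree $p$ over $Y$.

By the Jacobian criterion $X_k$ is smooth, and it is homeomorphic to $Y_k$. As $X$ is flat and projective over $R$, it is a smooth family. Since $\omega_{\mathbf{A}/Y}=L^{-1}$, adjunction gives the formula for $\omega_X$. In case (i), the coordinate $z:=h_i+\pi w_i$ identifies $X_K$ with the cyclic cover.
\end{proof}

\subsection{Torsion line bundles on elliptic curves}

The next lemma supplies the nowhere vanishing differentials needed in Lemma \ref{l-cover}. It is an explicit form of a familiar computation of the Hodge--Tate map.

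\begin{lemma}\label{l-torsion}
Let $q>1$ be a power of $p$. Over some finite extension $R$ of $R_0$ there exist an elliptic curve $E$, a line bundle $M$ on $E$, a nowhere vanishing section $\varphi\in H^0(E,M^q)$, and $0\neq\pi\in\varpi R$, with the following properties.
\begin{enumerate}
\item $M_k$ is trivial, $M_K$ has order exactly $q$, and $p\in\varpi\pi^pR$.
\item On an open cover $\{U_i\}$ of $E$, the line bundle $N:=M^{q/p}$ has generators $e_i$ such that $e_i\equiv e_j\pmod\pi$ and
\[
\varphi=(1+\pi^p\eta_i)e_i^p,\qquad\eta_i\in\cO_E(U_i).
\]
\item $d\eta_i$ vanishes nowhere on $U_{i,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an elliptic curve $E$ over $R_0$ with supersingular special fiber, and with ordinary generic fiber if $R_0=k[[t]]$. Choose $R$ so that $E(R)$ contains a point $Q$ of order $q$. Let $O$ be the zero section, and set $M:=\cO_E(Q-O)$. Since $E_k$ is supersingular, $Q$ reduces to the origin, so $M_k$ is trivial. Fix a nowhere vanishing section $\varphi$ of $M^q$.

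Let $z$ be a parameter of the formal group of $E$ over $R_0$, and set $\pi:=z((q/p)Q)$. As $E\cong\Pic^0_{E/R}$, the line bundle $N$ is trivial modulo $\pi$, but not modulo $\varpi\pi$. If $R_0=W(k)$, the power series $[p](z)/z$ has constant term $p$ and Weierstrass degree $p^2-1$. Thus $\pi$ is a root of an Eisenstein polynomial of degree $p^2-1>p$, and $p\in\varpi\pi^pR$. If $R_0=k[[t]]$ this inclusion is trivial. This proves (1).

Lift a trivialization of $N$ modulo $\pi$ to local generators $e_i$ on an affine open cover, and write $e_i=(1+\pi c_{ij})e_j$. Then
\begin{equation}\label{e-power}
e_i^p\equiv(1+\pi^pc_{ij}^p)e_j^p\pmod{\varpi\pi^p}.
\end{equation}
In particular the $e_i^p$ glue to a trivialization of $N^p$ modulo $\pi^p$. It differs from $\varphi$ by a unit of $H^0(E,\cO_E/\pi^p)=R/\pi^p$. After rescaling $\varphi$ we obtain (2).

By \eqref{e-power} we have $\eta_j-\eta_i=c_{ij}^p$ on $E_k$, so the $d\eta_i$ glue to a global $1$-form on $E_k$. It is enough to show that this form is not zero. If it were, there would be $b_i\in\cO_E(U_i)$ with $\eta_i\equiv b_i^p$, and hence $c_{ij}\equiv b_j-b_i$, modulo $\varpi$. The generators $(1+\pi b_i)e_i$ would then trivialize $N$ modulo $\varpi\pi$, a contradiction.
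\end{proof}

\section{Proof of Theorem \ref{t-threefolds}}

Let $E,M,N,\varphi,\pi$ be as in Lemma \ref{l-torsion}, and set $A:=E\times_RE$. In this section the subscripts $1$ and $2$ denote pullbacks from the two factors, and we drop the indices of open covers. Consider
\[
\psi\colon Y:=\bP(\cO_A\oplus M_1)\to A,\qquad H:=\cO_Y(1).
\]
This is the product of the ruled surface of \cite{Bri1} with $E$. The two summands give sections $y\in H^0(Y,H)$ and $x\in H^0(Y,H\otimes M_1^{-1})$ with no common zero, and $\omega_Y\cong H^{-2}\otimes M_1$. Define sections of $H^q$ by
\[
u:=\varphi_1x^q,\qquad v:=y^q,
\]
and set
\[
L:=H^{rq/p}\otimes N_2,\qquad s:=\varphi_2\,(u^r-v^r)\in H^0(Y,L^p).
\]

We check that $s$ satisfies the hypotheses of Lemma \ref{l-cover}(i). Consider the local sections $a:=e_1x^{q/p}$ and $b:=y^{q/p}$ of $H^{q/p}$. Then $u=(1+\pi^p\eta_1)a^p$ and $v=b^p$, so
\[
s=e_2^p\,(1+\pi^p\eta_2)\big((1+\pi^p\eta_1)^ra^{pr}-b^{pr}\big).
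\]
Both $p$ and $\pi^{2p}$ lie in $\varpi\pi^pR$. Therefore $s=h^p+\pi^pg$, where $h:=e_2(a^r-b^r)$ and
\[
g\equiv e_2^p\big(ra^{pr}\eta_1+(a^r-b^r)^p\eta_2\big)\pmod\varpi.
\]
On the special fiber we get
\begin{equation}\label{e-dg}
dg=e_2^p\big(ra^{pr}\,d\eta_1+(a^r-b^r)^p\,d\eta_2\big).
\end{equation}
The forms $d\eta_1,d\eta_2$ are a local basis of $\Omega^1_{A_k}$. The two coefficients have no common zero, because $p\nmid r$ and $a,b$ have no common zero. Hence $dg$ vanishes nowhere.

Lemma \ref{l-cover} now yields a smooth family of threefolds $X$, with a finite morphism $\rho\colon X\to Y$, such that
\[
\omega_X\cong\rho^*(H^{-2}\otimes M_1\otimes L^{p-1})=\rho^*(H^d\otimes M_1\otimes N_2^{p-1}).
\]
Let $f:=[u:v]\circ\rho\colon X\to\bP^1_R$. Then $\omega_X^q\cong f^*\cO_{\bP^1_R}(d)$, so $K_X$ is semiample.

We first compute the plurigenera of $X_k$. Since $M_k$ is trivial, $Y_k\cong\bP^1_k\times A_k$, with coordinates $[x:y]$ on the first factor. Let $\overline{f_k}\colon X_k\to\bP^1_k$ be the induced morphism. By \eqref{e-dg}, the restriction of $dg$ to each fiber of $Y_k\to\bP^1_k$ vanishes nowhere. So the fibers of $\overline{f_k}$ are smooth, and they are homeomorphic to $A_k$. It follows that $\overline{f_k}_{*}\cO_{X_k}=\cO_{\bP^1_k}$. As $\omega_{X_k}\cong\overline{f_k}^*\cO_{\bP^1_k}(d)$, we obtain
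\[
P_m(X_k)=h^0(\bP^1_k,\cO_{\bP^1_k}(md))=md+1.
\]

On the generic fiber, Lemma \ref{l-cover} gives
\[
H^0(X_K,\omega_{X_K}^m)=\bigoplus_{j=0}^{p-1}H^0\big(Y_K,H^{-2m}\otimes M_1^m\otimes L^{m(p-1)-j}\big).
\]
Write $l:=m(p-1)-j$. Then
\[
\psi_*\big(H^{-2m}\otimes M_1^m\otimes L^{l}\big)=\bigoplus_{m\leq i\leq lrq/p-m}M_1^i\otimes N_2^l,
\]
where an empty sum is zero. The torsion line bundle $M_1^i\otimes N_2^l$ has a one-dimensional space of sections on $A_K$ if $q\mid i$ and $p\mid l$, and has no nonzero section otherwise. Exactly one value of $j$ makes $l$ divisible by $p$, and then $l=pc$ with $c:=\lfloor m(p-1)/p\rfloor$. So $P_m(X_K)$ is the number of multiples of $q$ in the interval $[m,crq-m]$. This number is
\[
\max\{0,\ cr-2\lceil m/q\rceil+1\}.
\]
The last assertions of the theorem follow, since $d/q=r(p-1)/p-2/q$. \qed

\begin{remark}
For $q\mid m$, the formula shows that all $m$-canonical forms on $X_K$ come from $\bP^1_K$. So $f$ is the Iitaka fibration of $K_X$. Its restriction $f_k$ is the composite of the smooth morphism $\overline{f_k}$ with the Frobenius morphism $[x:y]\mapsto[x^q:y^q]$, for a suitable trivialization of $M_k$. The jump is thus caused by an inseparable Stein factorization, as in \cite{Bri1}.
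\end{remark}

\section{Proof of Theorem \ref{t-main}}

Let $\Gamma\to\Spec R$ be a smooth family of curves of genus two. Multiplying a family by $\Gamma$ raises $n$ and $\kappa$ by one, and multiplies $P_m$ of both fibers by $2m-1$ for $m\geq 2$. Multiplying by an elliptic curve raises $n$ by one and leaves the plurigenera unchanged. Both operations preserve semiampleness of the canonical divisor. Hence Theorem \ref{t-threefolds} settles the cases with $\kappa\leq n-2$, and it remains to treat $(n,\kappa)=(3,2)$.

\subsection{Elliptic threefolds in positive characteristic}

Let $R_0=k[[t]]$. We apply Lemma \ref{l-torsion} with $pq$ in place of $q$, so that $M_K$ has order $pq$ and $N=M^q$. Set $\ell:=p+1$ and $r:=\ell q$.

Following \cite{Tan,Ray}, consider the smooth plane curve $C$ over $k$ with affine equation
\[
T^{pr}-T=S^{pr-1}.
\]
It has a single point $\infty$ at infinity, and $dS$ generates $\Omega^1_C$ elsewhere. Hence $\operatorname{div}(dS)=pr\Delta$ with $\Delta:=(pr-3)\infty$. The line bundle $B:=\cO_C(\Delta)$ is ample, and $\omega_C\cong B^{pr}$.

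Let $\beta$ be a local equation of $\Delta$ at a point of $C$. Then $d(S/\beta^{pr})$ generates $\Omega^1_C$ at that point. In particular the polar part of $S/\beta^{pr}$, with respect to a local parameter, is a $p$-th power. We subtract this polar part and multiply by $\beta^{pr}$. This gives local sections $\theta_i$ of $B^{-pr}$, on an open cover of $C$, each differing from $S$ by the $p$-th power of a rational function. Thus $d\theta_i$ vanishes nowhere, and
\[
\theta_i-\theta_j=\beta_{ij}^p
\]
for local sections $\beta_{ij}$ of $B^{-r}$.

Consider
\[
Y:=\bP\big(\cO\oplus(B\boxtimes M)\big)\to C_R\times_RE,\qquad Z:=\bP(\cO\oplus B^{pq})\to C_R,
\]
and let $H:=\cO_Y(1)$. As before we have sections $y$ of $H$ and $x$ of $H\otimes B^{-1}\otimes M^{-1}$ with no common zero. The sections $u:=\varphi x^{pq}$ and $v:=y^{pq}$ define a surjection $\mu\colon Y\to Z$ over $C_R$ with $\mu^*\cO_Z(1)=H^{pq}$. For $m\geq0$, the direct image of $H_K^{pqm}$ on $C_K$ is
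\[
\bigoplus_{i=0}^{pqm}B^i\otimes H^0(E_K,M_K^i)=\Sym^m(\cO\oplus B^{pq}).
\]
Hence $\mu_{K,*}\cO_{Y_K}=\cO_{Z_K}$.

Cover $Y$ by the preimages of the products of the open sets chosen in $C$ and in $E$. On these we set $a_i:=e_ix^q$, so that $u=(1+\pi^p\eta_i)a_i^p$ and $a_i\equiv a_j\pmod\pi$. Let $L:=H^r\otimes B^{-r}$, and define local sections of $L^p$ by
\[
g_i:=\frac{u^\ell-a_i^{p\ell}}{\pi^p}+\theta_iv^\ell .
\]
Then
\[
g_i-g_j=b_{ij}^p,\qquad b_{ij}:=\frac{a_j^\ell-a_i^\ell}{\pi}+\beta_{ij}y^r.
\]
On the special fiber we have
\begin{equation}\label{e-dg2}
dg_i=\ell\, a_i^{p\ell}\,d\eta_i+y^{pr}\,d\theta_i.
\end{equation}
This vanishes nowhere, since $d\eta_i$ and $d\theta_i$ are nowhere vanishing and come from different factors. By Lemma \ref{l-cover}(ii) we get a smooth family of threefolds $X$ with a finite morphism $\rho\colon X\to Y$. As $\omega_Y\cong H^{-2}\otimes B^{pr+1}\otimes M$, we have
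\[
\omega_X\cong\rho^*(H^{d}\otimes B^{r+1}\otimes M),\qquad d:=r(p-1)-2>0.
\]
Setting $f:=\mu\circ\rho$, we find $\omega_X^{pq}\cong f^*\cA$ with $\cA:=\cO_Z(d)\otimes B^{pq(r+1)}$. This line bundle is ample, because $\cO_Z(1)$ is nef and ample over $C_R$, and $B$ is ample. So $K_X$ is semiample of Kodaira dimension two. By Lemma \ref{l-growth} it remains to compute $\delta_k$ and $\delta_K$.

We have $Y_k\cong Z'\times E_k$, where $Z':=\bP(\cO_C\oplus B)$. The morphism $f_k$ factors as $X_k\to Z'\to Z_k$, and the second map is finite of degree $pq$. By \eqref{e-dg2}, the first map has smooth connected fibers over the open set $\{x\neq0\}$. Hence $\delta_k=pq$.

Next, let $V\subset C$ be a nonempty open set on which $B$ is trivial and a single section $\theta=\theta_i$ is defined. Let $Z^\circ\subset Z_K$ be the part of $\{v\neq0\}$ lying over $V$. Over $Z^\circ$ we use only the charts with this $\theta$, so that $\beta_{ij}=0$. The functions $(a_i^\ell+\pi w_i)/y^r$ then glue to a fiber coordinate $\xi$, and the equation $w_i^p=g_i$ becomes
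\[
\xi^p=(u/v)^\ell+\pi^p\theta.
\]
The right-hand side is a function on $Z^\circ$. So over $Z^\circ$ the cover $\rho_K$ is the pullback by $\mu_K$ of a finite flat cover of degree $p$. Since $\mu_{K,*}\cO_{Y_K}=\cO_{Z_K}$, the projection formula gives $\delta_K=p$. Therefore $\delta(X)=q$, which completes the proof of (a).

\subsection{Elliptic threefolds in mixed characteristic}

Let $R_0=W(k)$. We construct two families with isomorphic special fibers whose generic fibers have different plurigenera.

Let $G=\langle\sigma\rangle$ be cyclic of order $\nu$, where $\nu:=p$ if $p$ is odd and $\nu:=4$ if $p=2$. For a suitable $R$ there is a smooth family of curves $C_0\to\Spec R$ of genus $\gamma\geq1$, with an action of $G$ which is faithful on the special fiber, such that:
\begin{enumerate}
\item[(A)] there is $\tau\in\Aut(C_{0,k})$ with $\tau\sigma\tau^{-1}=\sigma^{-1}$;
\item[(B)] $V:=H^0(C_{0,K},\omega_{C_{0,K}})$ is a sum of $\gamma$ distinct characters of $G$, and $(V\otimes V)^G=0$.
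\end{enumerate}

Indeed, for $p$ odd, let $\zeta\in R$ be a primitive $p$-th root of unity and let $\lambda:=\zeta-1$. Take the hyperelliptic curve
\[
y^2=\frac{(1+\lambda x)^p-1}{\lambda^p},\qquad\sigma(x,y):=(\zeta x+1,y).
\]
It has good reduction $y^2=x^p-x$, and $\tau(x,y):=(-x,\sqrt{-1}\,y)$ satisfies (A). The forms $(1+\lambda x)^{i-1}dx/y$ with $1\leq i\leq(p-1)/2$ are a basis of $V$, with eigenvalues $\zeta^i$. This gives (B).

For $p=2$, take an elliptic curve with $j=1728$. After a finite extension it has good reduction and a group automorphism $\sigma$ of order $4$. This acts on $V$ by a primitive fourth root of unity, so (B) holds. The reduction is supersingular, with automorphism group $Q_8\rtimes\bZ/3$. The reduction of $\sigma$ has square $-1$, so it lies in the quaternion group $Q_8$ and is conjugate to its inverse.

The quotient $T:=C_0/G$ is smooth over $R$, and $T_k=C_{0,k}/G$. To see this, let $G'$ be the stabilizer of a closed point of $C_{0,k}$, where $C_0$ has completed local ring $R[[z]]$, and let $z':=\prod_{g\in G'}g(z)$. Since $G'$ acts faithfully on $k[[z]]$, Weierstrass preparation and a degree count give $R[[z]]^{G'}=R[[z']]$ and $k[[z]]^{G'}=k[[z']]$. By (B) we have $V^G=0$, so $T\cong\bP^1_R$. The automorphism of $T_k$ induced by $\tau$ therefore lifts to an automorphism $\widetilde\tau$ of $T$.

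Let $\alpha^+\colon C_0^+\to T$ be the quotient map of $C_0^+:=C_0$. Let $C_0^-$ be the curve $C_0$ with the inverse action of $G$, and set $\alpha^-:=\widetilde\tau^{-1}\circ\alpha^+\colon C_0^-\to T$. By (A), $\tau$ is a $G$-equivariant isomorphism $C^+_{0,k}\to C^-_{0,k}$ over $T_k$.

Set $\ell:=q+1$. Choose $3\ell$ disjoint sections of $T$ whose reductions avoid the common branch locus of $\alpha_k^\pm$. Let $D\to T$ be a cyclic cover of degree $\ell$, totally ramified along these sections and \'etale elsewhere. It is a smooth family of curves of genus at least two. Define
\[
C^\pm:=C_0^\pm\times_TD,
\]
with $G$ acting on the first factor. The two covers of $T$ have disjoint branch loci, and $D\to T$ has points of total ramification. So the $C^\pm$ are smooth families of curves of genus at least two. Moreover $C^+_k\cong C^-_k$ equivariantly.

After enlarging $R$, take an elliptic curve $E$ with ordinary reduction and a point of order $\nu$ whose reduction has order $\nu$. Let $\sigma$ act on $E$ as the translation by this point, and set
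\[
X^\pm:=(C^+\times_RC^\pm\times_RE)/G
\]
for the diagonal action. The action is free, so the $X^\pm$ are smooth families of threefolds. Their canonical divisors are semiample of Kodaira dimension two, as this holds on a finite \'etale cover. By construction $X^+_k\cong X^-_k$. Translations act trivially on $H^0(E,\omega_E)$, hence
\begin{equation}\label{e-invariants}
P_m(X^\pm_K)=\dim\big(H^0(C^+_K,\omega^m)\otimes H^0(C^\pm_K,\omega^m)\big)^G.
\end{equation}

We evaluate this over $\overline{K}$ using the holomorphic Lefschetz formula, in the following form. Let $g\neq1$ be an automorphism of finite order of a smooth projective curve in characteristic zero. Let $\mathcal{L}$ be a linearized line bundle such that $g$ acts trivially on its fibers at the fixed points. Then
\[
\tr(g\,|\,H^0(\mathcal{L}))-\tr(g\,|\,H^1(\mathcal{L}))=\sum_{g(c)=c}\frac{1}{1-\epsilon_c},
\]
where $\epsilon_c$ is the eigenvalue of $g$ on the cotangent space at $c$.

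Let $m>0$ be divisible by $\nu$. Then the formula applies to $\omega^m$ on $C^\pm_{\overline{K}}$, and $H^1(\omega^m)=0$. It also applies to the structure sheaf of $C^\pm_{0,\overline{K}}$. For $1\neq g\in G$, the fixed points on $C^\pm_{\overline{K}}$ are the preimages of those on $C^\pm_{0,\overline{K}}$. Each of the latter has $\ell$ preimages, all with the same eigenvalue as the point below. If $\chi$ is the character of $H^1(C_{0,K},\cO)=V^*$, it follows that
\[
\tr\big(g\,|\,H^0(C^\pm_K,\omega^m)\big)=\ell\,\big(1-\chi(g^{\pm1})\big)\qquad(g\neq1).
\]
We now compute \eqref{e-invariants} by averaging traces over $G$. The element $g=1$ contributes equally for the two signs, so
\begin{align*}
P_m(X^-_K)-P_m(X^+_K)&=\frac{\ell^2}{\nu}\sum_{g\in G}\big(1-\chi(g)\big)\big(\chi(g)-\chi(g^{-1})\big)\\
&=\ell^2\big(\dim(V\otimes V^*)^G-\dim(V\otimes V)^G\big)=\ell^2\gamma,
\end{align*}
by (B). By upper semicontinuity,
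\[
P_m(X^+_k)=P_m(X^-_k)\geq P_m(X^-_K)=P_m(X^+_K)+\ell^2\gamma .
\]
As $\ell^2\gamma\geq q$, the family $X^+$ satisfies (b). \qed

\end{document}
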